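\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\title{{\sc A short proof of the Jackson type estimate for positive operators
preserving $q$-monotonicity}\thanks{{\it AMS classification:} 41A10, 41A25,
41A29, 41A36. {\it Keywords and phrases:} Shape preserving approximation,
positive linear operators, Ditzian--Totik modulus, Legendre convolution,
maximum principle.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopotun, Leviatan, Prymak and Shevchuk found positive linear polynomial
operators that preserve $k$-monotonicity for $0\le k\le q$ and satisfy a
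pointwise Jackson type estimate in the moduli $\omega_2^{\varphi^\lambda}$,
$0\le\lambda<2$. We give a short, self-contained proof of their theorem. The
operator is the integral of a single convolution of $f'$, and it is positive
because that convolution is symmetric and preserves monotonicity. The estimate
follows from a maximum principle. Neither Bernstein--Durrmeyer operators nor
$K$-functionals are needed.
\end{abstract}

\section{Introduction and main result}

For $f\in C[0,1]$, $k\in\N_0:=\N\cup\{0\}$ and $\delta>0$, put
\[
\Delta_\delta^k(f,x):=\sum_{i=0}^k(-1)^{k-i}\binom ki f(x+(i-k/2)\delta)
\]
if all the arguments lie in $[0,1]$, and $\Delta_\delta^k(f,x):=0$ otherwise.
The cone $\Delta^{(k)}$ of $k$-monotone functions consists of those $f$ for
which all these differences are nonnegative. We write $\Pi_n$ for the
polynomials of degree at most $n$ and $\|\cdot\|$ for the uniform norm. With
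$\varphi(x):=\sqrt{x(1-x)}$, the second Ditzian--Totik moduli are
\[
\omega_2^{\varphi^\lambda}(f,h):=
\sup\left\{|\Delta_\delta^2(f,x)| \;:\; 0<x<1,\ 0<\delta\le h\varphi^\lambda(x)\right\}.
\]

The history of $q$-monotone polynomial approximation can be found in
\cite{survey}. Kopotun, Leviatan, Prymak and Shevchuk
\cite[Theorem 1.1]{klps} showed that, for every $q$, positive linear operators
attain the order $\omega_2^\varphi(f,1/n)$, and even a pointwise refinement of
it. They use Gavrea's combinations \cite{g,cggkz} of genuine
Bernstein--Durrmeyer operators. Positivity and shape preservation are derived
there from Lupa\c{s}'s theory \cite{lup} of Durrmeyer operators with
ultraspherical weights, and the error estimate from the equivalence of
$\omega_2^{\varphi^\lambda}$ with a $K$-functional \cite[Theorem 2.1.1]{dt}.

The aim of this note is to prove their theorem without these tools. We obtain
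it in the following form, the proof being completed in Section~\ref{s:proof}.

\begin{theorem}\label{main}
For any $q\in\N_0$ and $n\in\N$ one can find a positive linear operator
$M_n:C[0,1]\to\Pi_n$ that maps $\Delta^{(k)}$ into itself for each
$0\le k\le q$ and satisfies
\begin{equation}\label{est}
|f(x)-M_n(f,x)|\le\left(1+\frac{c(q)}{2-\lambda}\cdot
\frac{\varphi^{2-\lambda}(x)}{h^2n^2(\varphi(x)+1/n)^\lambda}\right)
\omega_2^{\varphi^\lambda}(f,h)
\end{equation}
for all $f\in C[0,1]$, $x\in[0,1]$, $0\le\lambda<2$ and $h>0$. Here $c(q)$
depends on $q$ alone.
\end{theorem}

This is slightly more than is stated in \cite{klps}: $h$ is unrestricted, the
leading constant is $1$, and the dependence on $\lambda$ is explicit.

\begin{remark}
Several ingredients come from earlier work, although all of them are proved
below. Convolutions with repeatedly integrated Jackson kernels were used by
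Cao and Gonska \cite{cg}, whose shape preserving operators satisfy the estimate
with $\lambda=0$ but are not positive. Similar kernels appear in
\cite[Section 2.4]{klps}. The rule \eqref{rule} for differentiating a
spherical convolution is a form of a result of Beatson and zu Castell
\cite[Theorem 4.1]{bc}. Closest to our construction is the recent paper of
Bondarenko, Prymak and Shevchuk \cite{bps}, who combine such a rule with such
kernels to preserve convexity on the unit ball. In dimension one their
convolution is the operator $T$ of Section~\ref{s:T}. It does not reproduce
linear functions, and so cannot satisfy \eqref{est}.

The simplification comes from two further observations. First, differentiating,
applying $T$ and integrating back restores linear functions and keeps
positivity (Lemma~\ref{l:M}). Second, adding a multiple of one explicit convex
function makes $f$ convex up to an error $\omega_2^{\varphi^\lambda}(f,h)$,
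which reduces the estimate to Jensen's inequality (Lemma~\ref{l:est}).
\end{remark}

The choices $\lambda=0$, $h=\varphi(x)/n$ and $\lambda=1$, $h=1/n$ give the two
principal special cases.

\begin{corollary}
With $\omega_2:=\omega_2^{\varphi^0}$ and $c:=1+c(q)$, for all $f\in C[0,1]$
and $0<x<1$,
\[
|f(x)-M_n(f,x)|\le c\,\omega_2(f,\varphi(x)/n)
\quad\text{and}\quad
\|f-M_nf\|\le c\,\omega_2^\varphi(f,1/n).
\]
\end{corollary}

In what follows, $e_i(x):=x^i$. Apart from calculus, we use only two classical
facts about the Bernstein polynomials $B_Nf$ of a continuous function $f$: they
converge uniformly to $f$, and $(B_Nf)^{(k)}\ge0$ whenever $f$ is $k$-monotone
(see \cite[Chapter 10]{dl}).

\section{Positive operators reproducing linear functions}

We begin with an estimate valid for every such operator.

\begin{lemma}\label{l:est}
Let $L:C[0,1]\to C[0,1]$ be linear and positive, with $Le_0=e_0$ and
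$Le_1=e_1$. If $f\in C[0,1]$, $x,\xi\in(0,1)$, $0\le\lambda<2$ and $h>0$, then
\[
|f(x)-L(f,x)|\le\left(1+
\frac{L(e_2,x)-x^2+(x-\xi)^2}{(2-\lambda)\,h^2\varphi^{2\lambda}(\xi)}\right)
\omega_2^{\varphi^\lambda}(f,h).
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let
\[
G(t):=\int_\xi^t\frac{t-u}{\varphi^{2\lambda}(u)}\,du
=(t-\xi)^2\int_0^1\frac{1-s}{\varphi^{2\lambda}((1-s)\xi+st)}\,ds .
\]
As $\varphi^2$ is concave and nonnegative, the last integrand is at most
$(1-s)^{1-\lambda}\varphi^{-2\lambda}(\xi)$. Hence $G\in C[0,1]$ by dominated
convergence, and
\begin{equation}\label{G}
0\le G(t)\le\frac{(t-\xi)^2}{(2-\lambda)\varphi^{2\lambda}(\xi)} .
\end{equation}
The function $G''=\varphi^{-2\lambda}$ is convex on $(0,1)$, since its
logarithm is. So, for $y\pm\delta\in[0,1]$,
\[
\Delta_\delta^2(G,y)=\int_0^\delta(\delta-s)\bigl(G''(y+s)+G''(y-s)\bigr)\,ds
\ge\delta^2\varphi^{-2\lambda}(y).
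\]
Put $\omega:=\omega_2^{\varphi^\lambda}(f,h)$ and $F:=f+\omega h^{-2}G$. Then,
for $y\pm\delta\in[0,1]$,
\begin{equation}\label{F}
\Delta_\delta^2(F,y)\ge
\begin{cases}
0,&\text{if }\delta=h\varphi^\lambda(y),\\
-\omega,&\text{if }0<\delta<h\varphi^\lambda(y).
\end{cases}
\end{equation}

We claim that $F$ exceeds none of its chords by more than $\omega$. Let
$0\le a<b\le1$, and let $H$ be $F$ minus its linear interpolant at $a$ and $b$.
Then $H$ also satisfies \eqref{F}. Suppose that $\mu:=\max_{[a,b]}H>0$, let
$y\in(a,b)$ be the leftmost point at which this maximum is attained, and set
$\delta:=\min\{y-a,\,b-y,\,h\varphi^\lambda(y)\}$. Since $H(y-\delta)<\mu$ and
$H(y+\delta)\le\mu$, we have $\Delta_\delta^2(H,y)<0$, which excludes the first
case of \eqref{F}. Thus one of the points $y\pm\delta$ is $a$ or $b$, where $H$
vanishes, and
\[
-\omega\le\Delta_\delta^2(H,y)\le 0-2\mu+\mu=-\mu .
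\]
This proves the claim.

At the point $x$, the claim says that $A:=F(x)-\omega$ satisfies
\[
\frac{F(a)-A}{a-x}\le\frac{F(b)-A}{b-x},\qquad 0\le a<x<b\le1 .
\]
Take $\gamma$ between the supremum of the left side and the infimum of the
right side. Then $F(t)\ge A+\gamma(t-x)$ on $[0,1]$, and applying $L$ gives
$L(F,x)\ge F(x)-\omega$, that is,
\[
f(x)-L(f,x)\le\omega+\omega h^{-2}\bigl(L(G,x)-G(x)\bigr).
\]
The same bound holds for $-f$. It remains to use \eqref{G} and the identity
$L((e_1-\xi)^2,x)=L(e_2,x)-x^2+(x-\xi)^2$.
\end{proof}

\begin{remark}
Taking a second difference at a point of largest deviation from a chord is an
old device, going back at least to Burkill \cite{bur}. For $\lambda=0$ and
$\xi=x$, Lemma~\ref{l:est} is an inequality of P\u{a}lt\u{a}nea (see
\cite{pal}). Explicit estimates for weights with a concave square, such as
$\varphi^\lambda$ with $\lambda\le1$, are in \cite{ggpt,pal,bus}. The free
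point $\xi$ is borrowed from the $K$-functional estimate
\cite[Lemma 2.3]{klps}.
\end{remark}

\subsection{Legendre convolution}\label{s:T}

Until Section~\ref{s:proof} we work on $[-1,1]$, to which $k$-monotonicity and
Bernstein polynomials are carried by the increasing affine change of variable.
Let $r,n\in\N$, and let $K\in\Pi_{n-1}$ satisfy
\begin{equation}\label{K}
\int_{-1}^1K(t)\,dt=1\quad\text{and}\quad
K^{(j)}\ge0\ \text{ on }[-1,1],\quad 0\le j\le r .
\end{equation}
Put $\alpha:=\int_{-1}^1(1-t)K(t)\,dt$, and define
$T(g,x):=\int_{-1}^1\kappa(x,u)g(u)\,du$, where
\[
\kappa(x,u):=\frac1{2\pi}\int_0^{2\pi}
K\left(xu+\sqrt{1-x^2}\sqrt{1-u^2}\cos\theta\right)d\theta .
\]
Odd powers of $\cos\theta$ integrate to zero, so $\kappa$ is a polynomial of
degree at most $n-1$ in each variable. It is also nonnegative and symmetric.
Thus $T:C[-1,1]\to\Pi_{n-1}$ is positive, and
\begin{equation}\label{sym}
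\int_{-1}^1g_1\,Tg_2=\int_{-1}^1g_2\,Tg_1 .
\end{equation}
The next lemma is essentially known \cite{bc,bps}. A direct proof is given in
Section~\ref{s:app}.

\begin{lemma}\label{l:T}
We have $Te_0=e_0$ and $Te_1=(1-\alpha)e_1$. If $0\le j\le r$,
$g\in C^j[-1,1]$ and $g^{(j)}\ge0$, then $(Tg)^{(j)}\ge0$ on $[-1,1]$.
\end{lemma}

\subsection{The integrated convolution operator}

For a polynomial $f$, define
\[
M(f,x):=f(-1)+\int_{-1}^xT(f',t)\,dt .
\]

\begin{lemma}\label{l:M}
$M$ extends to a positive linear operator $C[-1,1]\to\Pi_n$ that preserves
$k$-monotonicity for $0\le k\le r+1$. Moreover,
\begin{equation}\label{mom}
Me_0=e_0,\qquad Me_1=e_1,\qquad M(e_0-e_2)=(1-\alpha)(e_0-e_2).
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{mom} are immediate from Lemma~\ref{l:T}.

Let $f$ be a polynomial that is nonnegative on $[-1,1]$. Take any continuous
$p\ge0$ with $\int_{-1}^1p=1$, and put $g(t):=\int_t^1p$. Then $0\le g\le1$
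and $g'\le0$. By Lemma~\ref{l:T}, also $0\le Tg\le1$ and $(Tg)'\le0$.
Integrating by parts, using \eqref{sym}, and integrating by parts again, we get
\begin{align*}
\int_{-1}^1p\,Mf&=f(-1)+\int_{-1}^1g\,T(f')=f(-1)+\int_{-1}^1f'\,Tg\\
&=f(-1)\bigl(1-T(g,-1)\bigr)+f(1)\,T(g,1)-\int_{-1}^1f\,(Tg)'\ \ge\ 0 .
\end{align*}
Since $p$ is arbitrary, $Mf\ge0$. As $Me_0=e_0$, it follows that
$\|Mf\|\le\|f\|$ for every polynomial $f$. Hence $M$ extends by continuity to a
positive operator $C[-1,1]\to\Pi_n$. This settles the case $k=0$.

If $1\le k\le r+1$ and $f$ is a polynomial with $f^{(k)}\ge0$, then
$(Mf)^{(k)}=(T(f'))^{(k-1)}\ge0$ by Lemma~\ref{l:T}. For an arbitrary
$k$-monotone $f\in C[-1,1]$, the polynomials $M(B_Nf)$ are therefore
$k$-monotone, and so is their uniform limit $Mf$.
\end{proof}

\subsection{A choice of the kernel}

As in \cite{cg}, we integrate a Jackson kernel $r$ times.

\begin{lemma}\label{l:K}
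For any $r,n\in\N$ there is $K\in\Pi_{n-1}$ satisfying \eqref{K} for which
$\alpha\le c_rn^{-2}$, with $c_r$ depending on $r$ alone.
\end{lemma}

\begin{proof}
If $n<r+3$, take $K:=1/2$, for which $\alpha=1$. Otherwise let
$m:=\lfloor n/(r+3)\rfloor\ge n/(2r+6)$ and
\[
Q(u):=\left(\frac{1-\cos(m\arccos u)}{1-u}\right)^{r+3},\qquad
K(t):=\beta\int_{-1}^t(t-u)^{r-1}Q(u)\,du,
\]
where $\beta>0$ makes $\int_{-1}^1K=1$. Then $K$ is a polynomial of degree
$(m-1)(r+3)+r<n$, and \eqref{K} holds because $Q\ge0$. Changing the order of
integration, we find
\[
\alpha=\frac{\int_{-1}^1(1-t)K(t)\,dt}{\int_{-1}^1K(t)\,dt}
=\frac2{r+1}\cdot\frac{I_{r+1}}{I_r},
\qquad I_j:=\int_0^1s^jQ(1-2s)\,ds .
\]
For $s=\sin^2\theta$, $0<\theta\le\pi/2$, we have
$Q(1-2s)=(\sin m\theta/\sin\theta)^{2r+6}$. Hence
$s^{r+1}Q(1-2s)\le(\sin m\theta/\sin\theta)^4\le\min\{m^4,s^{-2}\}$, and
$I_{r+1}\le2m^2$. If $s\le m^{-2}$, then $m\theta\le\pi/2$, and so
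$\sin m\theta\ge(2m/\pi)\sin\theta$. Integration over these $s$ gives
$I_r\ge(2/\pi)^{2r+6}m^4/(r+1)$. Thus $\alpha\le4(\pi/2)^{2r+6}m^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s:proof}

Take $r:=q+1$ and $K$ from Lemma~\ref{l:K}, and let $M_n$ be the operator of
Lemma~\ref{l:M} carried over to $[0,1]$. It is positive, maps into $\Pi_n$,
reproduces linear functions and preserves $k$-monotonicity for $0\le k\le q$.
By \eqref{mom}, $M_n(\varphi^2)=(1-\alpha)\varphi^2$, so that
\[
M_n(e_2,x)-x^2=\alpha\varphi^2(x)\le c_rn^{-2}\varphi^2(x).
\]
For $0<x\le1/2$, let $\xi:=x+\varphi(x)/(2n)$. Since $\xi\le3/4$ and
$x\ge\varphi^2(x)$,
\[
\varphi^2(\xi)\ge\xi/4\ge\varphi(x)\bigl(\varphi(x)+1/n\bigr)/8 .
\]
For $1/2<x<1$, the point $\xi:=x-\varphi(x)/(2n)$ gives the same lower bound
for $\varphi^2(\xi)$, by symmetry. In both cases Lemma~\ref{l:est} yields
\eqref{est} with $c(q):=64(c_r+1/4)$. Both sides of \eqref{est} are continuous
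in $x$, so it holds at $x=0$ and $x=1$ as well. \qed

\section{Appendix: Legendre convolution as an integral over the sphere}
\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:T}]
Parametrize the unit sphere $S\subset\R^3$ by
\[
(u,v,w)=\left(u,\sqrt{1-u^2}\cos\theta,\sqrt{1-u^2}\sin\theta\right).
\]
The measure $d\sigma:=du\,d\theta/(2\pi)$ is a multiple of surface area, and
so is invariant under orthogonal maps. By continuity it suffices to consider
$|x|<1$. Write $y:=\sqrt{1-x^2}$ and $z:=xu+yv$. The reflection
$(u,v,w)\mapsto(xu+yv,\,yu-xv,\,w)$ interchanges $u$ and $z$, so
\[
T(g,x)=\int_SK(z)g(u)\,d\sigma=\int_SK(u)g(xu+yv)\,d\sigma .
\]
The second integral gives $Te_0=e_0$ and $Te_1=(1-\alpha)e_1$.

Next we show that, for any polynomial $P$, $g\in C^1[-1,1]$ and $j\in\N_0$,
\begin{equation}\label{rule}
\frac d{dx}\int_SP(z)g(u)w^{2j}\,d\sigma
=\frac1{2j+1}\int_SP'(z)g'(u)w^{2j+2}\,d\sigma .
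\end{equation}
The operators $D_1:=u\partial_v-v\partial_u$ and
$D_2:=v\partial_w-w\partial_v=\partial_\theta$ differentiate along rotations
of $S$, so their values have integral zero. Since $D_1z=y\,\partial_xz$,
$D_2z=-yw$, and $g'(u)$ does not depend on $\theta$,
\begin{align*}
0&=\int_SD_1\bigl[P(z)g(u)w^{2j}\bigr]\,d\sigma\\
&=y\,\frac d{dx}\int_SP(z)g(u)w^{2j}\,d\sigma-\int_SP(z)g'(u)\,vw^{2j}\,d\sigma,\\
0&=\int_SD_2\bigl[P(z)g'(u)w^{2j+1}\bigr]\,d\sigma\\
&=(2j+1)\int_SP(z)g'(u)\,vw^{2j}\,d\sigma-y\int_SP'(z)g'(u)w^{2j+2}\,d\sigma .
\end{align*}
These two equalities give \eqref{rule}. Applying it repeatedly, we obtain, for
$1\le j\le r$ and $g\in C^j[-1,1]$,
\[
(Tg)^{(j)}(x)=\frac1{1\cdot3\cdots(2j-1)}
\int_SK^{(j)}(z)\,g^{(j)}(u)\,w^{2j}\,d\sigma .
\]
As $|z|\le1$, this is nonnegative when $g^{(j)}\ge0$. The case $j=0$ is the
positivity of $T$.
\end{proof}

\end{document}
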